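\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{An undamped Higgs mode beyond the intrashell regime in a two-dimensional confined Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed-shell Fermi gas in a two-dimensional harmonic trap has a long-lived Higgs mode near its normal to superfluid transition. The existing many-body theory of this mode pairs atoms only within each shell, and it requires a gap much smaller than the level spacing. We remove both restrictions for a gas with many filled shells. The quasiparticle levels then broaden into bands, into which the mode could decay. We prove, within Gaussian fluctuation theory, that it never does. For every ratio of the gap to the level spacing, there is a nondegenerate, nodeless amplitude mode strictly below the pair-breaking continuum. It is decoupled from the phase modes, and it is excited by a modulation of the interaction. The mode is bound because every quasiparticle state of a closed shell carries a nonzero conserved current along its orbit. We also find that the critical binding energy is between $2.24$ and $2.31$ times the intrashell value, and we obtain the mode frequency on both sides of the transition.
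\end{abstract}
\maketitle

In a uniform BCS superfluid, the amplitude (Higgs) mode sits at the edge of the pair-breaking continuum, and its oscillations die out even without collisions~\cite{Volkov,Pekker}. Bruun showed that confinement can prevent this~\cite{Bruun2014}. A two-dimensional (2D) harmonic trap filled to a closed shell has a quantum phase transition to a superfluid, and near the transition the Higgs mode is too low in energy to break a pair. A few-body precursor of the mode was later calculated~\cite{Bjerlin,Laird} and observed~\cite{Bayha}.

The theory of Ref.~\cite{Bruun2014} keeps only pairs of time-reversed states in the same shell. So does the integrable model used since then to reach larger particle numbers~\cite{Resare}. Calculations of the mode that keep pairing between shells are numerical, and treat either a few atoms in 2D~\cite{Bjerlin,Laird} or selected particle numbers in 3D~\cite{BruunMottelson,Korolyuk}. The semiclassical theory of Refs.~\cite{Baranov,BaranovPetrov} describes quasiparticles and phase modes for a large gap. Amplitude modes can also be bound by hybridisation with a transverse excitation~\cite{Cabrera} or, for lattice bosons, by a barrier~\cite{Nakayama}. None of these results settles the fate of the closed-shell Higgs mode when the gap reaches the level spacing. The quasiparticle energies then depend on angular momentum and form a continuum in a large cloud, and Ref.~\cite{Bruun2014} anticipated that the mode becomes damped on the way to the bulk regime.

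In this paper we keep all intershell matrix elements and the self-consistent profile of the pairing field, in the limit of many filled shells. Our main result is that the Higgs mode stays strictly below the continuum throughout the superfluid phase of this limit. The proof combines a conserved quasiparticle current with correlation inequalities for Ising ferromagnets. We also correct the position of the transition. The limiting theory is obtained with the usual semiclassical approximations, and no further approximation enters the proofs.

\section{The system}
The model is that of Ref.~\cite{Bruun2014}: a spin-balanced gas at zero temperature, with a contact attraction, in an isotropic 2D trap of frequency $\omega_\perp$. The Hartree potential is absorbed in $\omega_\perp$, and the pairing field $\Delta$ is circular symmetric. We set $\hbar$, the atomic mass and $\omega_\perp$ to one. The shells $n\le n_F$ are filled, so that $\epsilon_F=n_F+3/2$. With $E_b$ the two-body binding energy in the untrapped 2D gas, we define
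\begin{equation}
\Delta_0=\sqrt{2\epsilon_FE_b},\qquad x=\ln(2e^\gamma\Delta_0),
\label{xdef}
\end{equation}
where $\gamma$ is Euler's constant. Here $\Delta_0$ is the gap of a uniform gas at the central density~\cite{Randeria}. We take $n_F\to\infty$ with $\Delta_0$ fixed but arbitrary.

Positions are labelled by $u=1-r^2/R^2$, where $R^2=2\epsilon_F$, and we write $\langle g,g'\rangle=\int_0^1du\,gg'$. For angular momentum $|m|=L\epsilon_F$ with $0\le L\le1$, the Bogoliubov-de Gennes Hamiltonian takes the Andreev form~\cite{Andreev} (see Appendix~\ref{AppLimit})
\begin{gather}
H_L=-i\tau_3\partial_t+\Delta(u_L(t))\,\tau_1,\quad \psi(t+\pi)=\pm i\psi(t),\nonumber\\
u_L(t)=\tfrac12\big(1+\sqrt{1-L^2}\cos2t\big).
\label{Andreev}
\end{gather}
The $\tau_i$ are Pauli matrices and $t$ is the time along a classical orbit. The two signs belong to the two parities of $m$. The nonconstant Fourier components of $\Delta(t)\equiv\Delta(u_L(t))$ are the intershell matrix elements.

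The mean-field grand potential relative to the normal state is $\epsilon_FF$, with
\begin{align}
F[\Delta]=\lim_{\Lambda\to\infty}\Big[&\int_0^1du\,\Delta^2\ln\frac{2\Lambda}{\Delta_0\sqrt u}\nonumber\\
&-\frac2\pi\int_0^1dL\int_0^\Lambda d\lambda\,\ln\frac{Z_L(\lambda)}{2\cosh\pi\lambda}\Big],
\label{F}\\
Z_L(\lambda)={\rm Tr}\,{\rm T}&\exp\int_0^\pi dt\,[\lambda\sigma_x+\Delta(t)\sigma_z].
\label{Z}
\end{align}
Two features of (\ref{F}) make it tractable. First, $Z_L$ is the partition function of a ferromagnetic Ising ring $\sigma(t)=\pm1$ in a field $\Delta(t)$, with weight $\lambda$ for each spin flip. Second, put $u=(1+p_z)/2$, with $\mathbf p$ a point on the unit sphere. The orbit $u_L(t)$ is then a great circle of inclination $\alpha$, where $L=\cos\alpha$, traversed at speed $2$. The measure $dL=\sin\alpha\,d\alpha$ weights all great circles equally. Apart from the factor $\sqrt u$, the functional is therefore invariant under rotations of the sphere.

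\section{Pairing and single particle properties}
Separating the quadratic part of (\ref{F}) gives (see Appendix~\ref{AppCrit})
\begin{equation}
F=\langle\Delta,(A+V-x)\Delta\rangle+Q[\Delta],\quad V=-\tfrac12\ln u,
\label{Fsplit}
\end{equation}
where $Q$ begins at fourth order. The operator $A$ has the Legendre polynomials $P_j(2u-1)$ as eigenfunctions, with eigenvalues
\begin{equation}
a_j=\sum_{i\le j,\ i\ {\rm odd}}\frac2i=0,\,2,\,2,\,\tfrac83,\,\tfrac83,\ldots
\label{aj}
\end{equation}
Since $a_j\to\infty$ and $V\ge0$, the spectrum of $A+V$ is discrete. Its lowest eigenvalue $x_c$ satisfies
\begin{equation}
\frac{17}{42}\le x_c\le\frac5{12}.
\label{xc}
\end{equation}

Appendix~\ref{AppGround} shows that the ground state is normal for $x\le x_c$. For each $x>x_c$, there is a unique nonnegative minimiser of $F$. It obeys $0<\Delta\le\Delta_0$ and solves the gap equation
\begin{equation}
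(A+V-x)\Delta+\mathcal N[\Delta]=0,
\label{Gap}
\end{equation}
where $\mathcal N=\frac12\delta Q/\delta\Delta$. It is also strictly stable, meaning that
\begin{equation}
\mathcal M(0)=A+V-x+\mathcal N'[\Delta]
\label{M0}
\end{equation}
has a positive lowest eigenvalue. The derivative $\mathcal N'$ is a bounded operator (see Appendix~\ref{AppReg}).

The transition thus occurs at $\Delta_0\simeq0.42\,\omega_\perp$, or
\begin{equation}
E_b^c=e^{2x_c}\,\frac{e^{-2\gamma}\omega_\perp^2}{8\epsilon_F},\qquad 2.24<e^{2x_c}<2.31.
\label{Ebc}
\end{equation}
Reference~\cite{Bruun2014} uses the binding energy per particle in the trap, $\epsilon_B$, whose digamma function equals $\ln(E_b/2)$~\cite{Busch}. Expanding for small $\epsilon_B$ turns (\ref{Ebc}) into
\begin{equation}
1/\epsilon_B^c-\zeta(2)\epsilon_B^c=\gamma+4\ln2+\ln n_F-2x_c.
\end{equation}
The intrashell result is this equation without the last term. At large $n_F$, that theory amounts to omitting $V$, which describes the fall of the local Fermi energy towards the edge. The resulting error in $E_b^c$ remains even though $\Delta\to0$ at the transition.

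We next need two properties of the quasiparticles. Let $E_a(L)$, $a=0,1,\ldots$, be the positive eigenvalues of $H_L$ in increasing order, with eigenfunctions $\psi_a$ normalised on $[0,\pi]$. The negative energy states are $\tau_2\psi_a$.

The first property concerns the current $J=\psi^\dagger\tau_3\psi$. The eigenvalue equation reads $\partial_t\psi=(iE\tau_3+\Delta\tau_2)\psi$, so $J$ does not depend on $t$. If $(\psi_+,\psi_-)$ is a solution with Bloch factor $\pm i$, then $(\psi_-^*,\psi_+^*)$ is a solution with factor $\mp i$. The two boundary conditions therefore have the same nondegenerate spectrum. The two solutions are linearly independent, and their determinant is $J$. Hence $J\ne0$.

To bound $J$, let $T$ be the evolution matrix from $t$ to $t+\pi$. Diagonalising it with these two solutions gives $|T_{11}|=\psi^\dagger\psi/|J|$. Moreover $|T_{11}|^2-|T_{12}|^2=1$ and $\|T\|=|T_{11}|+|T_{12}|\le e^{\pi\Delta_0}$. Thus $|J|\le\psi^\dagger\psi\le|J|\cosh\pi\Delta_0$, and normalisation yields
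\begin{equation}
\pi|J|\ge\frac1{\cosh\pi\Delta_0},\qquad \psi^\dagger\psi\le\frac{\cosh\pi\Delta_0}{\pi}.
\label{Current}
\end{equation}
The closed shell is essential here. For an open shell the Bloch factors are $\pm1$, and the same argument gives $J=0$ for a nondegenerate level.

The second property concerns the lowest band as a function of the inclination. From now on, $C$ denotes positive constants that depend only on $\Delta_0$. For small $\delta$ and small $\alpha$ respectively, Appendix~\ref{AppReg} gives
\begin{align}
|E_0(\alpha\pm\delta)-E_0(\alpha)|&\le C\delta\ln(1/\delta),
\label{Band1}\\
|E_0(\alpha)-E_0(0)|&\le C\alpha^{3/2}.
\label{Band2}
\end{align}
In particular $E_0$ attains its minimum $E_{\min}$. This minimum is positive, since an eigenvalue requires ${\rm Tr}\,T=0$, whereas ${\rm Tr}\,T=2\cosh\int_0^\pi\Delta\,dt$ at $E=0$. The pair-breaking continuum begins at $2E_{\min}$.

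\section{Collective modes}
We expand the action to second order in a monopole fluctuation $\delta\Delta=\varphi+i\theta$ of frequency $\omega$. The amplitude part $\varphi(u)$ and the phase part $\theta(u)$ add $\varphi\tau_1-\theta\tau_2$ to $H_L$.

\subsection{The Goldstone mode}
The choice $\theta\propto\Delta$ is a global phase rotation and gives a mode at $\omega=0$. No phase mode mixes with the amplitude, at any frequency. To see this, note that a transition from a negative energy state $|b\rangle$ to a positive energy state $|a\rangle$, with energy difference $W$, contributes
\begin{equation}
\frac{z}{W-\omega}+\frac{z^*}{W+\omega},\quad z=\langle b|\tau_1\varphi|a\rangle\langle a|\tau_2\theta|b\rangle,
\end{equation}
to the mixed response. The antiunitary map $\psi\to\tau_3\psi^*$ reverses the signs of $H_L$ and $\tau_1$, preserves $\tau_2$, and exchanges the two boundary conditions. It therefore pairs each transition with one that has the same $W$ and opposite $z$. The contributions of even and odd $m$ cancel.

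\subsection{The Higgs mode}
An amplitude fluctuation creates two quasiparticles of total energy $W_{ab}=E_a+E_b$. Since $\tau_1\tau_2=i\tau_3$, the matrix element is, up to a phase,
\begin{equation}
\varphi_{ab}=\int_0^\pi dt\,\varphi(u_L(t))\,\psi_a^\dagger\tau_3\psi_b .
\label{phiab}
\end{equation}
At frequency $\omega$, the static energy denominator $1/W$ is replaced by $W/(W^2-\omega^2)$. The inverse amplitude propagator is then $\mathcal M(\omega)=\mathcal M(0)-B(\omega)$, where
\begin{equation}
\langle\varphi,B(\omega)\varphi\rangle=2\int_0^1dL\sum_{ab}\frac{\omega^2|\varphi_{ab}|^2}{W_{ab}(W_{ab}^2-\omega^2)}.
\label{B}
\end{equation}

Our main result is the following. \emph{For every $x>x_c$, the equation $\mathcal M(\omega)\varphi=0$ has a lowest solution $\omega_H$, and}
\begin{equation}
0<\omega_H<2E_{\min}.
\label{Main}
\end{equation}
\emph{This mode is nondegenerate, its profile $\varphi_H$ is positive, and it gives an isolated real pole with nonzero residue in the response to a modulation of $E_b$.}

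To prove it, we first note that $B(\omega)$ is bounded for $\omega<2E_{\min}$. Indeed, (\ref{Current}) gives $\sum_b|\varphi_{ab}|^2\le C\int dt\,\varphi^2$, and $\sum_aE_a^{-3}$ converges uniformly in $L$ because $|E_a-a-\frac12|\le\Delta_0$. Thus $\mathcal M(\omega)$ has a discrete spectrum. Its lowest eigenvalue $\mu(\omega)$ is continuous, and it is concave in $\omega^2$, because (\ref{B}) is convex in $\omega^2$ for each $\varphi$. Strict stability gives $\mu(0)>0$. For (\ref{Main}), it is therefore enough to find a $\varphi$ with $\langle\varphi,\mathcal M(\omega)\varphi\rangle<0$ at some $\omega<2E_{\min}$.

Current conservation gives $\varphi_{00}=\pi J\bar\varphi_L$, where $\bar\varphi_L$ is the average of $\varphi$ over the orbit. Keeping only this term in (\ref{B}), and using (\ref{Current}) and monotone convergence, we get
\begin{equation}
\lim_{\omega\uparrow2E_{\min}}\langle\varphi,B\varphi\rangle\ge\frac1C\int_0^{\pi/2}\frac{\bar\varphi_L^{\,2}\sin\alpha\,d\alpha}{E_0(\alpha)-E_{\min}}.
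\label{Threshold}
\end{equation}
Let the minimum of $E_0$ lie at $\alpha_0$. There are two cases.

If $\alpha_0>0$, we take $\varphi=1$, for which $\langle\varphi,\mathcal M(0)\varphi\rangle$ is finite. By (\ref{Band1}), the integral (\ref{Threshold}) is at least a constant times $\int_0d\delta/[\delta\ln(1/\delta)]$, which diverges. As in the Cooper problem~\cite{Cooper}, this divergence produces a bound state.

If $\alpha_0=0$, the minimum belongs to the equator of the sphere. We then take $\varphi=1$ for $|p_z|<b$, falling linearly to zero at $|p_z|=2b$. Orbits with $\alpha<b$ have $\bar\varphi_L=1$, so by (\ref{Band2}) the limit (\ref{Threshold}) is at least $\sqrt b/C$. The coefficients $\varphi_j$ of $\varphi$ in the normalised Legendre basis have $\sum\varphi_j^2\sim b$ and $\sum j(j+1)\varphi_j^2\sim1/b$. Since $a_j\le C\ln[2+j(j+1)]$, Jensen's inequality gives $\langle\varphi,A\varphi\rangle\le Cb\ln(1/b)$. The other terms of (\ref{M0}) contribute $O(b)$. For small $b$ the gain $\sqrt b/C$ is larger than this cost.

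In both cases $\mu$ becomes negative below the threshold. By concavity it has exactly one zero $\omega_H$, with $d\mu/d\omega^2<0$ there. This proves (\ref{Main}).

For the profile, we use that the off-diagonal kernel of $\mathcal M(0)$ is strictly negative (Appendix~\ref{AppGround}) and that the kernel of $B(\omega)$ is nonnegative (Appendix~\ref{AppSign}). If $\varphi$ takes both signs, replacing it by $|\varphi|$ strictly lowers $\langle\varphi,\mathcal M\varphi\rangle$. Every lowest eigenfunction therefore has one sign. It cannot vanish on a set of positive measure, since $\mathcal M\varphi$ would be nonzero on that set. Two such functions cannot be orthogonal, so $\varphi_H$ is positive and nondegenerate.

Finally, a modulation $\delta x=\delta E_b/2E_b$ adds the term $-2\delta x\langle\Delta,\varphi\rangle$ to (\ref{Fsplit}). The response is $\varphi=\delta x\,\mathcal M(\omega)^{-1}\Delta$. For normalised $\varphi_H$ and $\omega$ near $\omega_H$,
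\begin{equation}
\langle\Delta,\mathcal M(\omega)^{-1}\Delta\rangle\simeq\frac{\langle\Delta,\varphi_H\rangle^2}{|d\mu/d\omega^2|\,(\omega_H^2-\omega^2)}.
\label{Pole}
\end{equation}
The residue is nonzero because $\Delta$ and $\varphi_H$ are both positive. This completes the proof.

\subsection{The transition and the normal phase}
Let $\varphi_c$ be the normalised lowest eigenfunction of $A+V$. Just above the transition, $\Delta=s\varphi_c+O(s^3)$ and $F\simeq(x_c-x)s^2+Us^4$ with $U>0$. At the minimum, $\mu(0)\simeq2(x-x_c)$. For small $\omega$, Appendix~\ref{AppCrit} gives
\begin{equation}
\langle\varphi_c,B\varphi_c\rangle\simeq\frac{7\zeta(3)}4\,c\,\omega^2,\qquad\frac{67}{71}\le c\le1.
\label{cdef}
\end{equation}
With $2(x-x_c)=\ln(E_b/E_b^c)$, we obtain
\begin{equation}
\frac{\omega_H}{\omega_\perp}\simeq2\sqrt{\frac{\ln(E_b/E_b^c)}{7\zeta(3)c}}.
\label{Above}
\end{equation}
The intrashell formula corresponds to $c=1$. Its prefactor is thus correct to within $3\%$, once the transition is moved to (\ref{Ebc}).

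In the normal phase $\mu(0)=x_c-x$, and the zero of $\mu$ is the energy for adding or removing a pair. The excitation at fixed particle number does both and has twice this energy~\cite{Bruun2014}. Near the transition it is
\begin{equation}
\frac{\omega}{\omega_\perp}\simeq2\sqrt2\sqrt{\frac{\ln(E_b^c/E_b)}{7\zeta(3)c}}.
\end{equation}
The prefactors on the two sides differ by exactly $\sqrt2$. This factor is missing from the normal phase formula printed in the preprint of Ref.~\cite{Bruun2014}, although it follows from the mode equation given there.

\section{Experimental realisation}
Modulation of the binding energy is the probe used in Ref.~\cite{Bayha}, and (\ref{Pole}) shows that it couples to the mode at every $x>x_c$. Closed shells with $21+21$ atoms have now been prepared, with $\epsilon_F=6.5\,\omega_\perp$ and an in-trap pair binding energy equal to $\omega_\perp$~\cite{Brandstetter}. For a strictly 2D gas these values give $\Delta_0\simeq1.9\,\omega_\perp$, well outside the intrashell regime. Our result suggests looking for a sharp line below the pair-breaking onset in such systems, although corrections from finite $n_F$ may be sizeable.

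The theory requires the shells to survive. Level shifts from the anharmonicity of the trap and of the self-energy must be small compared with $\omega_\perp$, which is harder to achieve as $n_F$ grows. Like Ref.~\cite{Bruun2014}, we have also left out induced interactions, which reduce the bulk gap by a constant factor~\cite{Petrov} and should shift (\ref{Ebc}) accordingly.

\section{Conclusions and outlook}
The undamped Higgs mode of a closed-shell 2D Fermi gas needs neither intrashell pairing nor a discrete quasiparticle spectrum. In the many-shell limit of Gaussian fluctuation theory, it lies below the pair-breaking continuum for every $\Delta_0/\omega_\perp$ in the superfluid phase. The full theory also raises the critical binding energy by a factor of about $2.3$.

We have not bounded the distance $2E_{\min}-\omega_H$, or the residue, uniformly in $\Delta_0$. The bound (\ref{Current}) falls exponentially, and for $\Delta_0\gg\omega_\perp$ the lowest quasiparticles are confined to the surface~\cite{Baranov}. We expect the line to become very weak in that regime, which would reconcile it with the decay seen in the bulk. Its asymptotic strength, and the widths caused by temperature and by interactions between collective modes at finite $n_F$, remain open.

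\appendix
\section{The many-shell limit}\label{AppLimit}
For fixed $m$, the shell index $n$ changes in steps of two, and $r^2$ is tridiagonal. With a suitable choice of phases,
\begin{equation}
\langle n|r^2|n\rangle=n+1,\quad\langle n+2|r^2|n\rangle=-\tfrac12\sqrt{(n+2)^2-m^2}.
\end{equation}
Near the Fermi level, $u$ therefore tends to the matrix with $1/2$ on the diagonal and $\sqrt{1-L^2}/4$ next to it. We represent $|n\rangle$ by $e^{i\xi_nt}$, where $\xi_n=n+1-\epsilon_F\in2\mathbb Z\pm\frac12$. Then $\xi_n$ becomes $-i\partial_t$ and $u$ becomes multiplication by $u_L(t)$. This gives (\ref{Andreev}), and $\sum_m\to2\epsilon_F\int_0^1dL$.

Each $m$ contributes $-\int\frac{d\lambda}{2\pi}\ln\det(i\lambda-H_L)$ to the grand potential. Determinants of Andreev operators were used in this way in Ref.~\cite{Kosztin}. For Bloch factor $e^{i\chi}$, the determinant is proportional to ${\rm Tr}\,T-2\cos\chi$, where $T$ is the evolution matrix at $E=i\lambda$. Here $\chi=\pm\pi/2$, and a rotation of the Pauli matrices gives ${\rm Tr}\,T=Z_L(\lambda)$. Frequencies $|\lambda|<\Lambda$ thus produce the second term of (\ref{F}).

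We choose $1,\Delta_0\ll\Lambda\ll\epsilon_F$. Frequencies $|\lambda|>\Lambda$ contribute only at second order in $\Delta$, and locally, with Fermi energy $\epsilon_Fu$. We combine them with the term $-\Delta^2/g$ and eliminate the bare coupling $g$ in favour of $E_b$. The coefficient of $\Delta^2d^2r/2\pi$ is then
\begin{equation}
\int_0^{K}\frac{d\epsilon}{2\epsilon+E_b}-\int_{-\epsilon_Fu}^{K}d\xi\,\frac{\arctan(|\xi|/\Lambda)}{\pi|\xi|}\to\ln\frac{2\Lambda}{\Delta_0\sqrt u}
\end{equation}
for an ultraviolet cutoff $K\to\infty$. Since $d^2r/2\pi=\epsilon_Fdu$, this is the first term of (\ref{F}). Outside the cloud the coefficient grows as $\ln\epsilon_F$ and suppresses $\Delta$. The edge layer, where the local approximation fails, has vanishing relative area. We do not estimate the corrections to this limit.

\section{The critical point}\label{AppCrit}
At $\Delta=0$, two spins of the ring separated by $\tau$ have the correlation $\Gamma_0=\cosh[\lambda(\pi-2\tau)]/\cosh\pi\lambda$. It satisfies
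\begin{equation}
\int_0^\infty d\lambda\,\Gamma_0=\frac1{2\sin\tau},\quad
\int_0^\Lambda d\lambda\int_0^\pi d\tau\,\Gamma_0\to\ln(4e^\gamma\Lambda).
\end{equation}
The second order part of $\ln Z_L$ is $\frac12\iint dt\,dt'\,\Delta(t)\Gamma_0\Delta(t')$. Inserting it in (\ref{F}) gives (\ref{Fsplit}) with
\begin{equation}
A\varphi(\mathbf p)=\int_0^{\pi/2}d\tau\,\frac{\varphi(\mathbf p)-\varphi_{2\tau}(\mathbf p)}{\sin\tau},
\label{Adef}
\end{equation}
where $\varphi_d(\mathbf p)$ is the mean of $\varphi$ over the points at distance $d$ from $\mathbf p$. This mean multiplies $P_j$ by $P_j(\cos d)$. The Legendre generating function then gives $\sum_ja_jy^j=I(q)/(1-y)$, where $q^2=4y/(1-y)^2$ and
\begin{equation}
I(q)=\int_0^{\pi/2}\frac{d\tau}{\sin\tau}\Big[1-\frac1{\sqrt{1+q^2\sin^2\tau}}\Big].
\end{equation}
Differentiation yields $I'=q/(1+q^2)$. Hence $I=\ln[(1+y)/(1-y)]$, which proves (\ref{aj}).

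For $\mathcal H=A+V$ and the trial function $\phi=1+u$, we have $A\phi=2u-1$ and
\begin{equation}
\|\phi\|^2=\tfrac73,\quad\langle\phi,\mathcal H\phi\rangle=\tfrac{35}{36},\quad\|\mathcal H\phi\|^2=\tfrac{97}{216}.
\end{equation}
The mean of $\mathcal H$ is $5/12$, which is the upper bound in (\ref{xc}). The variance is $19/1008$. The second eigenvalue of $\mathcal H$ is at least $a_1=2$, so Temple's inequality~\cite{Temple} gives
\begin{equation}
x_c\ge\frac5{12}-\frac{19/1008}{2-5/12}=\frac{17}{42}.
\end{equation}

The expansion about the transition is the usual one for a nondegenerate eigenvalue. It needs $\varphi_c$ to be bounded. This follows from $0<\varphi_c\le e^{\beta x_c}e^{-\beta A}\varphi_c$, since $a_j\sim\ln j$ makes the kernel of $e^{-\beta A}$ bounded for large $\beta$. To see that $U>0$, let $G_0=(i\lambda+i\tau_3\partial_t)^{-1}$. The operator $X=i\sqrt\Delta\,G_0\tau_1\sqrt\Delta$ is Hermitian, and the quartic part of $-\ln Z_L$ is ${\rm Tr}X^4/4>0$.

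At $\Delta=0$, a Fourier component $\hat\varphi_ke^{ikt}$ along an orbit creates pairs with $W=2l+1+|k|$, $l\ge0$. For small $\omega$, (\ref{B}) becomes
\begin{equation}
2\omega^2\int_0^1dL\sum_k\sum_{l\ge0}\frac{|\hat\varphi_k|^2}{(2l+1+|k|)^3}.
\end{equation}
Parseval's identity gives $c\le1$, and the term $k=0$ gives $c\ge\langle1,\varphi_c\rangle^2$. Write $\varphi_c\propto1+\eta$ with $\langle1,\eta\rangle=0$. Projecting the eigenvalue equation on $1$ and on $\eta$ gives
\begin{equation}
\tfrac12-x_c=\langle\eta,(\mathcal H-x_c)\eta\rangle\ge(2-x_c)\|\eta\|^2.
\end{equation}
By (\ref{xc}), $\|\eta\|^2\le4/67$, which proves (\ref{cdef}).

\section{The ground state}\label{AppGround}
Let $f(t)=\langle\sigma(t)\rangle$ be the magnetisation of the ring (\ref{Z}), and let $\Gamma(t,t')=\delta f(t)/\delta\Delta(t')$. The transfer matrices $T'$ and $T''$ of the two arcs between $t$ and $t'$ have unit determinant and nonnegative entries. Therefore
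\begin{equation}
\Gamma(t,t')=\frac4{Z_L^2}\big(1+T'_{12}T'_{21}+T''_{12}T''_{21}\big)>0.
\label{Gamma}
\end{equation}
The off-diagonal kernel of $\mathcal M(0)$ is an integral of $-\Gamma$ over $\lambda$ and over orbits. Any two latitudes are joined by a family of orbits, so this kernel is strictly negative.

The Griffiths-Hurst-Sherman inequality states that the third cumulants of the spins of an Ising ferromagnet in nonnegative fields are nonpositive~\cite{GHS}. It carries over to (\ref{Z}) by discretising $t$. For $\Delta\ge0$, not identically zero, the magnetisation in the field $s\Delta$ is thus concave in $s\ge0$. It is also analytic and bounded, and it starts from zero with positive slope. It cannot be linear on any interval, and so
\begin{equation}
\int dt'\,\Gamma(t,t')\Delta(t')<f(t)<\int dt'\,\Gamma_0(t-t')\Delta(t').
\label{Concave}
\end{equation}
The second inequality gives $Q>0$. Hence the normal state is the ground state for $x\le x_c$. For $x>x_c$, a small multiple of $\varphi_c$ has $F<0$.

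The minimisation can be restricted to $0\le\Delta\le\Delta_0$. In the basis where $\sigma_x$ is diagonal, $Z_L$ is a power series in $\Delta$ (and in $\Delta^*$, for a complex field) with nonnegative coefficients. Thus $F[|\Delta|]\le F[\Delta]$. Next, if $\Delta\le M$, then (\ref{Gamma}) and comparison with the constant field $M$ give $f\le M/\sqrt{\lambda^2+M^2}$. It follows that $\frac12\delta F/\delta\Delta\ge M\ln(M/\Delta_0)$ wherever $\Delta=M$. Hence $F[\min(\Delta,M)]$ is nondecreasing in $M$ for $M\ge\Delta_0$.

On the restricted set, $Q$ is continuous in $L^2$ by (\ref{Nbounds}) below. The quadratic part is lower semicontinuous, and it makes minimising sequences compact because $a_j\to\infty$. A minimiser therefore exists and solves (\ref{Gap}). For $x>x_c$ it is positive almost everywhere, since $\delta F/\delta\Delta<0$ wherever a nonzero $\Delta\ge0$ vanishes.

Now vary $\Delta^2$ linearly with a parameter, and let $\varphi$ be the rate of change of $\Delta$. The first term of (\ref{F}) is linear along this path. The second derivative of $-\ln Z_L$ is
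\begin{align}
&\frac12\iint dt\,dt'\,\Gamma\Delta\Delta'\Big(\frac\varphi\Delta-\frac{\varphi'}{\Delta'}\Big)^2\nonumber\\
&\qquad+\int dt\,\frac{\varphi^2}\Delta\Big(f-\int dt'\,\Gamma\Delta'\Big),
\end{align}
where primes denote the argument $t'$. This is positive by (\ref{Gamma}) and (\ref{Concave}). So $F$ is strictly convex in $\Delta^2$, and the minimiser is unique. Such hidden convexity is a known route to uniqueness~\cite{Benguria}, recently used in Eliashberg theory~\cite{Rens}. At the minimiser, the second derivative of $F$ equals $2\langle\varphi,\mathcal M(0)\varphi\rangle$. Since the spectrum is discrete, $\mu(0)>0$.

\section{Regularity of the pairing field}\label{AppReg}
We prove (\ref{Band1}) and (\ref{Band2}) by comparing $\Delta$ with rotated copies of itself. The operators $A$ and $\mathcal N$ extend to functions on the whole sphere and commute with rotations.

\emph{Bounds on $\mathcal N$.} The value $\mathcal N[\Delta](\mathbf p)$ is the average of $\int d\lambda\,(\int\Gamma_0\Delta\,dt'-f)$ over the great circles through $\mathbf p$. It vanishes at $\Delta=0$ together with its first derivative. Its second derivative is given by the third cumulant $\kappa(t,t',t'')$ of the spins, which is a sum of two traces ${\rm Tr}[\tau_1G\tau_1G\tau_1G]$ with $G=(i\lambda-H_L)^{-1}$.

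For $0\le\Delta\le\Delta_0$ and large $\lambda$, the Born series for $G$ converges. It bounds the diagonal elements by $Ce^{-\lambda\tau/2}$ and the off-diagonal elements by $Ce^{-\lambda\tau/2}/\lambda$, where $\tau$ is the distance on the ring. Each trace contains at least one off-diagonal element. For bounded $\lambda$, the cumulant is bounded because $|\sigma|=1$. Hence $\int dt''|\kappa|\le C/(1+\lambda)^2$, which is integrable in $\lambda$. Using also $2|D'D''|\le D'^2+D''^2$, we obtain
\begin{gather}
|\mathcal N'[\Delta]D|\le C\,P|D|,\nonumber\\
|\mathcal N[\Delta+D]-\mathcal N[\Delta]-\mathcal N'[\Delta]D|\le C\,P(D^2),
\label{Nbounds}
\end{gather}
whenever $\Delta$ and $\Delta+D$ lie in $[0,\Delta_0]$. Here $P$ averages over all great circles through a point. Its kernel is proportional to $1/\sin d$, with $d$ the distance on the sphere.

\emph{A comparison estimate.} By (\ref{Adef}), $A\varphi(\mathbf p)=\int d\mathbf p'\,k(d)[\varphi(\mathbf p)-\varphi(\mathbf p')]$, with $k=1/[4\pi\sin(d/2)\sin d]$. Let $w=(1-p_z^2)^{-\beta/2}$ with $0<\beta<2$. Then
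\begin{equation}
Pw\le Cw,\quad\int d\mathbf p'\,k\,[w(\mathbf p')-w(\mathbf p)]_+\le Cw(\mathbf p).
\label{Weights}
\end{equation}
To check this, let $\rho$ be the distance from $\mathbf p$ to the nearest pole. Then $Pw$ grows at most as $\rho^{1-\beta}$ or $\ln(1/\rho)$. In the second integral, only the polar caps of radius $\rho$ contribute. For $d<\rho/2$, the bracket is at most $Cwd/\rho$. For $d>\rho/2$, we use $k\le C/\rho^2+C/\sin d$ and the bound $C\rho^{2-\beta}$ on the integral of $w$ over the caps.

Let $Y_\beta\ge1$ be a sum of $w$ and two rotated copies of $w$. It also obeys (\ref{Weights}). Suppose that a bounded function $D$ satisfies
\begin{equation}
|(A+V-x)D|\le CP|D|+\eta Y_\beta,\qquad|SD|\le C_S\eta,
\label{Hyp}
\end{equation}
for a number $\eta$ and for each convolution $S$ with a smooth function of $d$. We claim that $|D|\le C\eta Y_\beta$.

Choose the kernel of $S$ between $0$ and $k$. Its integral $N_S$ can be made as large as we wish, since $k$ is not integrable. Then $A=\tilde A+N_S-S$, where $\tilde A$ has the same form as $A$ with a smaller nonnegative kernel. For large $N_S$, the operator $\mathcal L=\tilde A+V+N_S-x$ has a positivity-preserving inverse. By (\ref{Weights}), $\mathcal LY_\beta\ge(N_S-x-C)Y_\beta$, with $C$ independent of $S$. Applying $\mathcal L^{-1}$ to $\mathcal LD=(A+V-x)D+SD$ shows that $q=\sup|D|/Y_\beta$ obeys
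\begin{equation}
(N_S-x-C)\,q\le Cq+(1+C_S)\eta .
\end{equation}
Fixing a large enough $N_S$ proves the claim.

\emph{First differences.} Let $\Delta_\pm$ and $V_\pm$ be $\Delta$ and $V$ rotated by $\pm\delta$ about any axis. Use the same rotations in $Y_\beta$, and put $D_\pm=\Delta_\pm-\Delta$. Subtracting the gap equations gives
\begin{equation}
(A+V-x)D_\pm=\mathcal N[\Delta]-\mathcal N[\Delta_\pm]-(V_\pm-V)\Delta_\pm .
\label{Diff}
\end{equation}
Up to a constant, $V$ is minus the logarithm of the chord distance to the south pole. Thus $|V_\pm-V|\le\ln(1+\delta Y_1)$. Also $SD_\pm=O(\delta)$, because $S\Delta$ is smooth. Hence (\ref{Hyp}) holds with $\beta=1$ and $\eta=C\delta$, and
\begin{equation}
|D_\pm|\le\min(\Delta_0,\,C\delta Y_1).
\label{First}
\end{equation}
In particular, $\Delta$ is continuous away from the poles.

\emph{Second differences.} We add the two equations (\ref{Diff}) and set $D=D_++D_-$. By (\ref{Nbounds}), the right side is bounded by
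\begin{align}
&CP|D|+CP(D_+^2+D_-^2)+\Delta_0|V_++V_--2V|\nonumber\\
&\qquad+\textstyle\sum_\pm|V_\pm-V||D_\pm|.
\end{align}
Both $|D_\pm|$ and $|V_\pm-V|$ are at most $C(\delta Y_1)^{3/4}$. The second difference of $V$ is at most $C(\delta Y_1)^2$ where $\delta Y_1$ is small, and at most $C(\delta Y_1)^{3/4}$ elsewhere. All terms after the first are therefore at most $C\delta^{3/2}Y_{3/2}$. Since $SD=O(\delta^2)$, the comparison estimate gives
\begin{equation}
|D_++D_-|\le C\delta^{3/2}Y_{3/2}.
\label{Second}
\end{equation}

\emph{The lowest band.} Changing the inclination by $\delta$ is a rotation by $\delta$. Integrating (\ref{First}) along any great circle gives $\int dt\,|D_\pm|\le C\delta\ln(1/\delta)$. The Hellmann-Feynman theorem, with the bound on $\psi^\dagger\psi$ in (\ref{Current}), then yields (\ref{Band1}).

On the equator, $\Delta$ is constant and the eigenfunctions are plane waves. Tilting the orbit by a small angle $\alpha$ adds the perturbation $D_+(t)\tau_1=O(\alpha)$. The first order shift of $E_0$ is proportional to the orbit average of $D_+$. This equals the average of $D_-$, so it is $O(\alpha^{3/2})$ by (\ref{Second}). Higher orders are $O(\alpha^2)$, which proves (\ref{Band2}).

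\section{The sign of the fluctuation kernel}\label{AppSign}
For $\omega<2E_{\min}$, (\ref{B}) can be written as
\begin{gather}
\langle\varphi,B\varphi\rangle=2\int_0^1dL\int_0^\infty ds\,(\cosh\omega s-1)\,\Pi_s[\varphi],\nonumber\\
\Pi_s[\varphi]=\sum_{ab}|\varphi_{ab}|^2e^{-W_{ab}s}.
\end{gather}
It suffices to show that the quadratic form $\Pi_s$ has a nonnegative kernel. We use the standard relation between free fermions and the Ising chain in a transverse field~\cite{SML}. Place sites $t_l$ with spacing $1/h$ on a ring of length $2\pi$, and let
\begin{equation}
H_I=-\sum_l\big\{h\sigma^x_l+[h+\Delta(t_l)]\sigma_l^z\sigma_{l+1}^z\big\}.
\end{equation}
The Jordan-Wigner transformation gives $H_I=-i\sum_l\chi'_l(\mathcal D\chi)_l$, with Majorana operators $\chi_l,\chi_l'$ and
\begin{equation}
(\mathcal D\chi)_l=h(\chi_{l+1}-\chi_l)+\Delta(t_l)\chi_{l+1}.
\end{equation}
The ground state of the chain is the vacuum of the antiperiodic fermions, whose energies are twice the singular values of $\mathcal D$.

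As $h\to\infty$, $\mathcal D\to\partial_t+\Delta$. The Hermitian operator with off-diagonal blocks $\mathcal D^T$ and $\mathcal D$ tends to $-i\tau_2\partial_t+\Delta\tau_1$, which is $H_L$ up to a rotation about $\tau_1$. Antiperiodic functions on $[0,2\pi]$ split into precisely the two sectors of (\ref{Andreev}). Changing $\Delta$ by $\varphi$ perturbs the chain by $-\mathcal O$, where $\mathcal O=\sum_l\varphi(t_l)\sigma_l^z\sigma_{l+1}^z$. By Wick's theorem, the connected ground state correlation of $\mathcal O$ at imaginary time $s/2>0$ tends to a positive multiple of $\Pi_s[\varphi]$.

The Trotter formula represents the chain as a classical Ising ferromagnet. The second Griffiths inequality states that any two products of spins in such a ferromagnet have a nonnegative connected correlation~\cite{Griffiths}. Each coefficient of $\varphi(t_l)\varphi(t_{l'})$ is therefore nonnegative. This property passes to the limit, and hence to $B(\omega)$.

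\end{document}
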